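\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\RP}{{\mathbb R\mathbb P^1}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\LC}{{\mathrm{LC}}}
\newcommand{\SH}{{\mathrm{SH}}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\e}{{\varepsilon}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Anderson Localization]{Large Deviations and Anderson Localization Over Subshifts of Finite Type: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

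\begin{abstract}
Avila, Damanik, and Zhang proved uniform large deviation estimates and Anderson localization for one-dimensional Schr\"odinger operators with potentials sampled along the orbits of a subshift of finite type. We give short proofs of both of their main theorems in full generality. The large deviation estimate is reduced to the absence of atoms in the law of the stable direction. Localization is reduced to a bound on the total variation of one rational function of the energy, and neither Green functions nor regularity of the Lyapunov exponent are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Schr\"odinger operator on $\ell^2(\Z)$ whose potential is a bounded, nondegenerate i.i.d.\ sequence almost surely has pure point spectrum with exponentially decaying eigenfunctions. For singular distributions this is due to Carmona, Klein, and Martinelli \cite{CKM}, and there are now several proofs that avoid multi-scale analysis \cite{B+,GK,JZ,MS}.

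Independence is lost when the potential has the form $V_\omega(n)=f(T^n\omega)$, with $T$ hyperbolic and $f$ H\"older continuous. Bourgain and Schlag \cite{BS} treated the doubling map and the cat map at small coupling, with some intervals of energies removed. Avila, Damanik, and Zhang obtained localization on the whole spectrum, over subshifts of finite type, for locally constant or small $f$. Their proof has three steps:
\begin{itemize}
\item[(i)] The Lyapunov exponent is positive off a finite set of energies.
\item[(ii)] Away from a finite set, large deviation estimates hold uniformly in the energy.
\item[(iii)] Positivity and uniform large deviations imply localization.
\end{itemize}
Step (i) is carried out in \cite{ADZ1}. Steps (ii) and (iii) are the two main theorems of \cite{ADZ2}, and they are what we reprove here.

For (ii), we cut the transfer matrix into blocks. The distortion bound on the measure lets us treat the blocks as independent at the cost of one constant factor per block. This cost is negligible for long blocks, provided that the law of large numbers holds uniformly in the past and in the initial vector. Uniformity can fail only if the stable direction has an atom. Magnifying an atom produces an $su$-state, which is exactly what the hypothesis excludes.

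For (iii), we form from three transfer matrices a rational function $r_\ell(\omega,E)$ of the energy, with values in $[0,1]$ and exponentially small mean. The eigenfunction correlator $Q_\omega$ of a set $I$ of energies then obeys
\[
Q_\omega(0,n)^2\le 36\sup_{E\in I} r_\ell(\omega,E)\,r_\ell(T^n\omega,E),
\]
and, if $n$ exceeds a fixed multiple of $\ell$,
\[
\E\Big[\sup_{E\in I} r_\ell(\omega,E)\,r_\ell(T^n\omega,E)\Big]\le C\ell\,\sup_{E\in I}\E\big[r_\ell(\omega,E)\big]+2e^{-\ell}.
\]
The first inequality comes from an identity for $2\times2$ matrices. The second is the product rule, and it is a smooth version of an argument of Macera and Sodin \cite{MS}. Together they give localization.

Section~\ref{sec:results} states the theorems and compares the proofs with earlier ones. Sections~\ref{sec:ldt} and~\ref{sec:loc}, which can be read independently, contain steps (ii) and (iii). In Section~\ref{sec:app} they are combined with step (i).

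\section{The Setting and the Main Results}\label{sec:results}

\subsection{The Subshift}

Let $\Omega$ be the set of two-sided sequences over a finite alphabet in which all pairs of consecutive symbols belong to a given list. Let $(T\omega)_n=\omega_{n+1}$, and let $d(\omega,\omega')=e^{-N}$, where $N$ is the least $|n|$ with $\omega_n\ne\omega'_n$. The set $W^s_\loc(\omega)$ consists of the points that agree with $\omega$ for $n\ge0$, and $W^u_\loc(\omega)$ of those that agree with it for $n\le0$. Put $\Omega_j=\{\omega:\omega_0=j\}$. For $\omega,\xi\in\Omega_j$, the point $\omega\wedge\xi\in\Omega$ equals $\omega$ for $n\le0$ and $\xi$ for $n\ge0$.

A \emph{cylinder} over a finite interval of $\Z$ is obtained by prescribing the symbols on that interval. We write $\CB_n$ for the $\sigma$-algebra generated by the $\omega_k$ with $k\le n$.

\subsection{The Measure}

Throughout the paper, $\mu$ is an ergodic probability measure of full support on $\Omega$ with the following property, and $\E$ denotes integration against $\mu$.

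\begin{definition}
The measure $\mu$ has \emph{bounded distortion} if, for some $D\ge1$,
\[
D^{-1}\mu(Z)\mu(Z')\le\mu(Z\cap Z')\le D\mu(Z)\mu(Z')
\]
whenever $Z,Z'$ are cylinders over disjoint intervals and $Z\cap Z'\ne\varnothing$.
\end{definition}

We use this in two ways. First, if $X,Y\ge0$ are functions of the symbols in two disjoint finite intervals, then summing over cylinders gives
\begin{equation}\label{e:decouple}
\E[XY]\le D\,\E[X]\,\E[Y].
\end{equation}
Second, let $\mu_j=\mu(\,\cdot\mid\Omega_j)$. For a bounded Borel function $\varphi\ge0$, define its average over all futures by
\[
\Pi\varphi(\omega)=\int\varphi(\omega\wedge\xi)\,d\mu_{\omega_0}(\xi).
\]
Then, almost everywhere,
\begin{equation}\label{e:future}
D^{-2}\,\Pi\varphi\le\E[\varphi\mid\CB_0]\le D^2\,\Pi\varphi .
\end{equation}
Indeed, consider a nonempty cylinder $Z^-\cap\Omega_j\cap Z^+$, with $Z^-$ over $[-k,-1]$ and $Z^+$ over $[1,k]$. The measure $\varphi\mapsto\E[\Pi\varphi]$ gives it the mass $\mu(Z^-\cap\Omega_j)\mu_j(Z^+)$. Both this mass and its $\mu$-measure are within a factor $D$ of $\mu(Z^-\cap\Omega_j)\mu(Z^+)$. So the two measures agree up to a factor $D^2$. Testing them on $\chi_Y\varphi$ with $Y\in\CB_0$ gives \eqref{e:future}.

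\subsection{The Operators}

Let $f\in C^\alpha(\Omega,\R)$, $0<\alpha\le1$, and $V_\omega(n)=f(T^n\omega)$. The operator
\[
[H_\omega u](n)=u(n+1)+u(n-1)+V_\omega(n)u(n)
\]
on $\ell^2(\Z)$ has its spectrum in $J=[-2-\|f\|_\infty,2+\|f\|_\infty]$. Put
\[
A^E(\omega)=\begin{pmatrix}E-f(\omega)&-1\\1&0\end{pmatrix},\qquad A_n^E(\omega)=A^E(T^{n-1}\omega)\cdots A^E(\omega),
\]
and $A^E_{-n}(\omega)=A^E_n(T^{-n}\omega)^{-1}$. If a sequence $u$ solves $H_\omega u=Eu$, then $A_n^E(T^x\omega)$ maps $(u(x),u(x-1))$ to $(u(x+n),u(x+n-1))$. By Kingman's theorem, $\frac1n\log\|A^E_n(\omega)\|$ converges almost everywhere to a constant $L(E)\ge0$, the Lyapunov exponent.

We say that $H_\omega$ has \emph{spectral localization} on a set if it has no continuous spectral measure there and all eigenfunctions with eigenvalue in the set decay exponentially. The \emph{eigenfunction correlator} \cite{A} of $I\subset\R$ is
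\[
Q_\omega(m,n)=\sup\big\{|\langle\delta_m,\phi(H_\omega)\delta_n\rangle| : \phi\text{ Borel},\ |\phi|\le\chi_{\overline I}\big\}.
\]
It is the total variation of a spectral measure on $\overline I$, and so it is measurable in $\omega$. Moreover, $Q_\omega(n,m)=Q_\omega(m,n)=Q_{T^m\omega}(0,n-m)\le1$.

\subsection{The Main Results}

We keep the terminology of \cite{ADZ2}.

\begin{definition}
\emph{PLE} holds on $I\subset\R$ if $\gamma:=\inf_{E\in I}L(E)>0$. \emph{ULD} holds on $I$ if to each $\e>0$ there correspond $C,c>0$ with
\[
\mu\Big\{\omega:\Big|\tfrac1n\log\|A_n^E(\omega)\|-L(E)\Big|>\e\Big\}\le Ce^{-cn}\quad\text{for all }E\in I,\ n\ge1 .
\]
\end{definition}

Let $\LC$ be the class of functions that depend on finitely many symbols, and let $\SH$ be the class of $f\in C^\alpha(\Omega,\R)$ with $\|f\|_\infty<(e^{\alpha/2}-1)^2/9$. The constant is chosen so that $A^E$ is \emph{fiber bunched} for every $E\in J$, which means that $\sup_\omega\|A_N^E(\omega)\|^2<e^{\alpha N}$ for some $N$; see \cite[Remark~7.5]{ADZ1}. For $f\in\LC\cup\SH$, let $\CF_f$ be the set of $E\in J$ at which $A^E$ has an $su$-state. This notion is recalled in Section~\ref{ss:hol}.

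\begin{theorem}\label{t:uld}
Let $f\in\LC\cup\SH$. On every compact subset of $J\setminus\CF_f$, \emph{ULD} holds and $L$ is continuous.
\end{theorem}

\begin{remark}
Removing from $J$ the open $\eta$-neighborhood of $\CF_f$, we obtain \cite[Theorem~2.10]{ADZ2}. The proof given there establishes uniqueness and weak-$*$ continuity of the $u$-state, then uniform equidistribution of the images of unstable leaves, and then applies Azuma's inequality to Birkhoff sums on $\Omega\times\RP$. None of these steps occurs below. For Gibbs measures, exponential large deviations were proved by Gou\"ezel and Stoyanov \cite[Theorem~1.5]{GS} for a single two-dimensional cocycle with holonomies, and by Duarte, Klein, and Poletti \cite{DKP} locally uniformly under pinching and twisting conditions. Our scheme (no atoms, then convergence uniform in the initial vector, then exponential moments) is modeled on the classical theory of i.i.d.\ products \cite{BL}. The use of holonomies and the study of atoms in this setting go back to Bonatti and Viana \cite{BV}.
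\end{remark}

\begin{theorem}\label{t:main}
Let $f\in C^\alpha(\Omega,\R)$, and let $I\subset\R$ be any set on which \emph{PLE} and \emph{ULD} hold.
\begin{itemize}
\item[(a)] For $\mu$-almost every $\omega$, $H_\omega$ has spectral localization on $\overline I$. Moreover, $\E[Q_\omega(m,n)]\le Ce^{-c|n-m|}$ for some $C,c>0$.
\item[(b)] For every $0<\beta<\gamma$ there is $\kappa>0$ such that, for $\mu$-almost every $\omega$ and some $C_\omega<\infty$,
\[
Q_\omega(m,n)\le C_\omega(1+|m|)^\kappa e^{-\beta|n-m|}\quad\text{for all }m,n\in\Z .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem~2.12]{ADZ2}. Part (b), with $\phi(E)=e^{-itE}\chi_I(E)$, contains the dynamical bound of \cite[Remark~2.13]{ADZ2}. The proof in \cite{ADZ2} needs the H\"older continuity of $L$, a second large deviation theorem for averages of blocks, and Green function estimates, and it refers to \cite{B+} for the final part of the argument.
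\end{remark}

\begin{remark}
The closest earlier work is that of Macera and Sodin \cite{MS} on independent potentials. They observe that the energies at which the Green function of a box fails to decay form a union of few intervals, and that two such unions can meet only if one contains an endpoint of the other. For indicator functions, inequality \eqref{e:product} below is this observation. Their proof also uses a Wegner-type estimate, the continuity of $L$, and an iterated resolvent expansion. For subshifts of finite type, Pastur and Shamis have already derived the decay of the correlator in expectation from the results of \cite{ADZ1,ADZ2}; we rely on the account in their survey \cite{PS}. Their criterion involves the resonant energies of four Dirichlet Green functions at each site of a long interval.

The simplification here is to replace the Green functions and their resonant sets by the single bounded function $r_\ell$. It is built from norms of transfer matrices, so ULD applies to it directly. Its total variation does not increase under averaging, which takes care of the dependence of $f$ on distant symbols. Finally, part (a) involves only the two sites $0$ and $n$, with no iteration. Bounding the correlator by integrating a two-site estimate, as in Lemma~\ref{l:sum}, is an idea from \cite{GeK,C}.
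\end{remark}

\begin{coro}\label{c:full}
Suppose that $T$ has a fixed point and that $f\in\LC\cup\SH$ is nonconstant. Then $H_\omega$ has spectral localization on $\R$ for $\mu$-almost every $\omega$.
\end{coro}

This is \cite[Corollaries~2.14 and 2.15]{ADZ2}. As in that paper, step (i) is quoted from \cite{ADZ1}; we need it only for the corollary. We do not discuss the half-line variant that \cite{ADZ2} indicates in a remark for the doubling map.

\section{Uniform Large Deviations -- Proof of Theorem~\ref{t:uld}}\label{sec:ldt}

In this section $f\in\LC\cup\SH$ and $E\in J$. We often omit $E$ from the notation.

\subsection{Holonomies}\label{ss:hol}

For $\omega'\in W^s_\loc(\omega)$ and $\omega'\in W^u_\loc(\omega)$, respectively, let
\[
h^s_{\omega,\omega'}=\lim_{n\to\infty}A_n(\omega')^{-1}A_n(\omega),\qquad
h^u_{\omega,\omega'}=\lim_{n\to\infty}A_{-n}(\omega')^{-1}A_{-n}(\omega).
\]
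Consecutive terms of the first sequence differ by
\[
A_{n+1}(\omega')^{-1}\big[A(T^n\omega)-A(T^n\omega')\big]A_n(\omega).
\]
If $f\in\LC$, this vanishes for large $n$. If $f\in\SH$, fiber bunching and the compactness of $J$ give $\|A_n\|^2\le Ce^{\theta n}$ with $\theta<\alpha$, so it is $O(e^{(\theta-\alpha)n})$. The second sequence is handled in the same way. Hence $h^s$ and $h^u$ are continuous in $(E,\omega,\omega')$, and therefore bounded. Whenever the terms are defined, each of them satisfies
\begin{equation}\label{e:hol}
h_{\omega',\omega''}h_{\omega,\omega'}=h_{\omega,\omega''},\qquad
A_n(\omega')h_{\omega,\omega'}=h_{T^n\omega,T^n\omega'}A_n(\omega).
\end{equation}

An \emph{$su$-state} is given by a measurable family of probability measures $m_\omega$ on $\RP$ such that, for almost every $\omega$, we have $A(\omega)_*m_\omega=m_{T\omega}$ and $(h^*_{\omega,\omega'})_*m_\omega=m_{\omega'}$ for all $\omega'\in W^*_\loc(\omega)$ and $*\in\{s,u\}$.

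As in \cite{BV,ADZ2}, we change coordinates to make $h^u$ trivial. Fix a point $\omega^j$ in each $\Omega_j$, and let $P(\omega)=h^u_{\omega,\omega\wedge\omega^j}$ for $\omega\in\Omega_j$. Replace $A(\omega)$ by $P(T\omega)A(\omega)P(\omega)^{-1}$ and $h_{\omega,\omega'}$ by $P(\omega')h_{\omega,\omega'}P(\omega)^{-1}$. This preserves \eqref{e:hol}, the continuity in all variables, and the existence of $su$-states, and it changes $\log\|A_n\|$ by a uniformly bounded amount. So it suffices to prove the theorem for the new cocycle, which we still call $A$. Now $h^u$ is the identity, and \eqref{e:hol} shows that
\begin{equation}\label{e:past}
A_n(\omega)\text{ depends only on the }\omega_k\text{ with }k\le n\qquad(n\ge0).
\end{equation}

\subsection{Reduction to a Single Block}

Fix $E_0\in J\setminus\CF_f$. For unit vectors $v\in\R^2$, put
\[
Y_n^E(\omega,v)=\Big|\tfrac1n\log|A_n^E(\omega)v|-L(E_0)\Big|.
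\]
These functions are bounded, uniformly in all variables.

\begin{prop}\label{p:block}
For every $\tau>0$,
\[
\lim_{n\to\infty}\ \sup_{\omega,v}\int \exp\big(\tau Y_n^{E_0}(\omega\wedge\xi,v)\big)\,d\mu_{\omega_0}(\xi)=1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:uld}]
Given $\e>0$, define $\tau>0$ by $2D^2e^{-\tau\e}=e^{-1}$. Choose $n=N$ so that the supremum in Proposition~\ref{p:block} is less than $2$. By uniform continuity, it remains less than $2$ when $Y_N^{E_0}$ is replaced by $Y_N^E$, for all $E$ in a neighborhood $U$ of $E_0$ in $J$.

Let $E\in U$ and let $v$ be a unit vector. Put
\[
v_i(\omega)=\frac{A_{iN}(\omega)v}{|A_{iN}(\omega)v|},\qquad X_i(\omega)=Y^E_N\big(T^{iN}\omega,v_i(\omega)\big).
\]
By \eqref{e:past}, $v_i$ and $X_0,\dots,X_{i-1}$ are $\CB_{iN}$-measurable. So \eqref{e:future}, shifted by $T^{iN}$, gives $\E[e^{\tau X_i}\mid\CB_{iN}]\le2D^2$, and hence $\E[e^{\tau(X_0+\dots+X_{k-1})}]\le(2D^2)^k$. Since $kY^E_{kN}(\cdot,v)\le X_0+\dots+X_{k-1}$, Markov's inequality yields
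\[
\mu\{\omega: Y^E_{kN}(\omega,v)>\e\}\le(2D^2e^{-\tau\e})^k=e^{-k}.
\]
Apply this to the two standard basis vectors $e_1,e_2$, with $k=\lfloor n/N\rfloor$. The difference between $\log\|A_n\|$ and $\max_i\log|A_{kN}e_i|$ is uniformly bounded. So for all large $n$, uniformly in $E\in U$,
\[
\mu\Big\{\omega:\Big|\tfrac1n\log\|A_n^E(\omega)\|-L(E_0)\Big|>2\e\Big\}\le2e^{-\lfloor n/N\rfloor}.
\]
Letting $n\to\infty$, we find $|L(E)-L(E_0)|\le2\e$ on $U$. Thus $L$ is continuous at $E_0$, and the estimate in ULD holds on $U$ with $4\e$ in place of $\e$. A compact subset of $J\setminus\CF_f$ is covered by finitely many such $U$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:block}}

From now on $E=E_0$ and $L=L(E_0)$. Suppose first that $L>0$. Call $\xi$ \emph{regular} if there is a line $s(\xi)$ such that $\frac1n\log|A_n(\xi)v|$ tends to $-L$ for $0\ne v\in s(\xi)$ and to $L$ for $v\notin s(\xi)$. By Oseledets' theorem, almost every point is regular and $s$ is measurable. By \eqref{e:hol}, the regular set is invariant and is a union of local stable sets, and on it
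\[
s(T\xi)=A(\xi)s(\xi),\qquad s(\xi')=h^s_{\xi,\xi'}s(\xi)\quad\text{for }\xi'\in W^s_\loc(\xi).
\]

\begin{lemma}\label{l:atoms}
The function $q(\omega,z)=\mu_{\omega_0}\{\xi: s(\omega\wedge\xi)=z\}$ vanishes identically on $\Omega\times\RP$.
\end{lemma}

\begin{proof}
For regular $\xi\in\Omega_j$, the line $s(\omega\wedge\xi)=h^s_{\xi,\omega\wedge\xi}s(\xi)$ is continuous in $\omega\in\Omega_j$. By Fatou's lemma, $q$ is upper semicontinuous.

Suppose $q(\omega,z)>0$. Then the set $S$ of regular $\xi\in\Omega_{\omega_0}$ with $s(\omega\wedge\xi)=z$ has positive measure. For $\xi\in S$, follow the orbit
\[
\omega^{(n)}=T^n(\omega\wedge\xi),\qquad z_n=A_n(\omega\wedge\xi)z .
\]
Given a regular $\zeta\in\Omega_{\xi_n}$, let $\xi'=T^{-n}(T^n\xi\wedge\zeta)$ be the point that agrees with $\xi$ up to time $n$ and then continues as $\zeta$. We have $T^n(\omega\wedge\xi')=\omega^{(n)}\wedge\zeta$, and $A_n(\omega\wedge\xi')=A_n(\omega\wedge\xi)$ by \eqref{e:past}. Hence $\xi'\in S$ if and only if $s(\omega^{(n)}\wedge\zeta)=z_n$. The lower bound in \eqref{e:future} now gives, for almost every $\xi\in S$,
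\[
1-q(\omega^{(n)},z_n)=\Pi(\chi_{\Omega\setminus S}\circ T^{-n})(T^n\xi)\le D^2\,\E[\chi_{\Omega\setminus S}\mid\CB_n](\xi).
\]
By martingale convergence, the right side tends to $0$ almost everywhere on $S$. By ergodicity and full support, we may fix such a $\xi$ whose forward orbit accumulates at every point of $\Omega$. The same is then true of $\omega^{(n)}$, since $d(\omega^{(n)},T^n\xi)\to0$.

As $\RP$ is compact and $q$ is upper semicontinuous, it follows that for \emph{every} $\omega'\in\Omega$ there is a line $\sigma(\omega')$ with $q(\omega',\sigma(\omega'))=1$. This line is clearly unique. The map $\sigma$ is continuous, because its graph $\{q=1\}$ is closed. We check that the Dirac masses at $\sigma$ form an $su$-state.

Like $q$, the map $\sigma$ is constant on local unstable sets, so it is $h^u$-invariant. Next, $\Pi\chi_{\{s\ne\sigma\}}=0$, so $\sigma=s$ almost everywhere by \eqref{e:future}, and $\sigma$ is $A$-invariant almost everywhere. Finally, let $\omega''\in W^s_\loc(\omega')$. For $\mu_{\omega'_0}$-almost every $\zeta$,
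\[
\sigma(\omega'')=s(\omega''\wedge\zeta)=h^s_{\omega'\wedge\zeta,\,\omega''\wedge\zeta}\,s(\omega'\wedge\zeta)=h^s_{\omega'\wedge\zeta,\,\omega''\wedge\zeta}\,\sigma(\omega').
\]
Letting $\zeta\to\omega'$ gives $\sigma(\omega'')=h^s_{\omega',\omega''}\sigma(\omega')$. Thus $E_0\in\CF_f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
By compactness and bounded convergence, it suffices to prove the following: if $(\omega^{(n)},v_n)\to(\omega,v)$ along a subsequence, then $Y_n(\omega^{(n)}\wedge\xi,v_n)\to0$ along that subsequence for $\mu_{\omega_0}$-almost every $\xi$. By \eqref{e:hol}, $|A_n(\omega^{(n)}\wedge\xi)v_n|$ is within a constant factor of $|A_n(\xi)w_n|$, where
\[
w_n=h^s_{\omega^{(n)}\wedge\xi,\,\xi}\,v_n\longrightarrow w=h^s_{\omega\wedge\xi,\,\xi}\,v .
\]
If $L>0$, Lemma~\ref{l:atoms} says that $w\notin s(\xi)$ for almost every $\xi$. Decomposing $w_n$ along $w$ and $s(\xi)$, we get $\frac1n\log|A_n(\xi)w_n|\to L$. If $L=0$, the same limit follows from $\|A_n\|^{-1}|w_n|\le|A_nw_n|\le\|A_n\||w_n|$.
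\end{proof}

\section{Localization -- Proof of Theorem~\ref{t:main}}\label{sec:loc}

We return to the Schr\"odinger cocycle, with an arbitrary $f\in C^\alpha(\Omega,\R)$. Energies at distance more than $1$ from $J$ do not affect $Q_\omega$, so we may assume that $I$ is bounded. Fix $0\le\beta<\gamma$; for part (a) one can take $\beta=0$. The constants $C,c>0$ may change from line to line.

\subsection{Bounding the Solutions}

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. For $\ell\ge1$, put
\[
a=e^{2\beta\ell}\Big(\|A^E_\ell(T^{-\ell}\omega)\|_2^2+\|A^E_\ell(\omega)\|_2^2\Big),\qquad b=\|A^E_{2\ell}(T^{-\ell}\omega)\|_2^2,
\]
and
\[
r_\ell(\omega,E)=\frac{a}{a+b}\in[0,1].
\]
For a real solution $u$ of $H_\omega u=Eu$, not necessarily in $\ell^2(\Z)$, we write $w(x)=u(x)^2+u(x-1)^2$.

\begin{lemma}\label{l:three}
For every such solution and every $x\in\Z$,
\[
w(x)\le r_\ell(T^x\omega,E)\Big(w(x)+e^{-2\beta\ell}\big(w(x-\ell)+w(x+\ell)\big)\Big).
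\]
\end{lemma}

\begin{proof}
Let $A_\pm\in\SL(2,\R)$, let $v$ be a unit vector, and let $v^\perp$ be its rotation by $\pi/2$. Then
\[
A_+A_-=(A_+v)(A_-^{\mathsf T}v)^{\mathsf T}+(A_+v^\perp)(A_-^{\mathsf T}v^\perp)^{\mathsf T},
\]
and $A_-^{\mathsf T}v^\perp=(A_-^{-1}v)^\perp$ because $\det A_-=1$. Hence
\[
\|A_+A_-\|_2\le\|A_-\|_2\,|A_+v|+\|A_+\|_2\,|A_-^{-1}v| .
\]
We may assume $x=0$ and $w(0)=1$. Take $v=(u(0),u(-1))$, $A_+=A^E_\ell(\omega)$, and $A_-=A^E_\ell(T^{-\ell}\omega)$. The Cauchy--Schwarz inequality gives $b\,w(0)\le a\,e^{-2\beta\ell}(w(-\ell)+w(\ell))$. Now add $a\,w(0)$ to both sides and divide by $a+b$.
\end{proof}

Estimates of this form pass directly to the correlator.

\begin{lemma}\label{l:sum}
Fix $\omega$, $n$, and finitely many numbers $t_x\ge0$. If $|u(0)u(n)|\le\sum_xt_xw(x)$ for all real solutions with $E\in\overline I$, then $Q_\omega(0,n)\le2\sum_xt_x$.
\end{lemma}

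\begin{proof}
We recall the eigenfunction expansion. Let $p_E(k)\in\R^2$ be the vector-valued solution with $p_E(0)=e_1$ and $p_E(-1)=e_2$. Its components $p^1_E(k)$, $p^2_E(k)$ are polynomials in $E$, and $\delta_k=p^1_{H_\omega}(k)\delta_0+p^2_{H_\omega}(k)\delta_{-1}$, since both sides obey the same recursion in $k$. Write the $2\times2$ matrix of spectral measures of $\delta_0,\delta_{-1}$ as $M(E)\,d\rho(E)$, where $\rho$ is its trace and $M(E)$ is real, symmetric, and nonnegative. The components $u^1_E,u^2_E$ of $M(E)^{1/2}p_E$ are real solutions, and
\[
\langle\delta_j,\phi(H_\omega)\delta_k\rangle=\sum_{i=1,2}\int\phi(E)\,u^i_E(j)\,u^i_E(k)\,d\rho(E).
\]
Taking $\phi=1$ shows that $\sum_i\int w^i_E(x)\,d\rho=2$ for every $x$, where $w_E^i$ corresponds to $u_E^i$. It remains to integrate the hypothesis over $\overline I$.
\end{proof}

\subsection{Elimination of Double Resonances}

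Let
\[
R_{\ell,n}(\omega)=\sup_{E\in\overline I}\ r_\ell(\omega,E)\,r_\ell(T^n\omega,E).
\]

\begin{prop}\label{p:double}
There is an integer $K\ge1$ such that $\E[R_{\ell,n}]\le Ce^{-c\ell}$ whenever $n>2K\ell$.
\end{prop}

\begin{proof}
We need three properties of $r_\ell$.

\emph{It has small mean.} Let $\e=(\gamma-\beta)/4$ and $E\in I$. Apply ULD to the three matrices in the definition of $a$ and $b$. Outside a set of measure $Ce^{-c\ell}$,
\[
r_\ell\le\frac ab\le\frac{4e^{2(\beta+L(E)+\e)\ell}}{e^{4(L(E)-\e)\ell}}\le4e^{-2\e\ell}.
\]
Therefore $p:=\sup_{E\in I}\E[r_\ell(\cdot,E)]\le Ce^{-c\ell}$.

\emph{Its total variation in $E$ is at most $6\ell$.} Indeed, $a$ and $b$ are polynomials in $E$ of degrees $2\ell$ and $4\ell$, so $a'b-ab'$ has degree $6\ell-1$. Thus $\R$ splits into at most $6\ell$ intervals on which $r_\ell$ is monotone, and $0\le r_\ell\le1$.

\emph{It is almost local.} Suppose that $\omega$ and $\omega'$ agree on $[-K\ell,K\ell]$. Then $|V_\omega(k)-V_{\omega'}(k)|\le Ce^{-\alpha(K-1)\ell}$ for $|k|\le\ell$. By telescoping the matrix products, the corresponding values of $a$, and those of $b$, differ by at most $C^\ell e^{-\alpha(K-1)\ell}$, with $C$ independent of $K$, $\ell$, and $E\in\overline I$. On $\{a,b\ge1\}$, both partial derivatives of $a/(a+b)$ are at most $1$ in modulus. So we can fix $K$ such that $|r_\ell(\omega,E)-r_\ell(\omega',E)|\le e^{-\ell}$ for all $\ell\ge1$ and $E\in\overline I$.

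Now let $g(\omega,E)$ be the $\mu$-average of $r_\ell(\cdot,E)$ over the cylinder over $[-K\ell,K\ell]$ that contains $\omega$, and let $h(\omega,E)=g(T^n\omega,E)$. Both functions are continuous in $E$, take values in $[0,1]$, have mean at most $p$ for $E\in I$, and have total variation at most $6\ell$. They depend on the symbols in disjoint intervals, because $n>2K\ell$. Moreover, $R_{\ell,n}\le\sup_{\overline I}gh+2e^{-\ell}$.

Take $E_1<\dots<E_k$ in $I$, and write $g_i=g(\omega,E_i)$, $h_i=h(\omega,E_i)$. By the product rule for differences,
\begin{equation}\label{e:product}
\max_{i}g_ih_i\le g_1h_1+\sum_{i<k}|g_{i+1}-g_i|\,h_{i+1}+\sum_{i<k}g_i\,|h_{i+1}-h_i| .
\end{equation}
Applying \eqref{e:decouple} to each term gives $\E[\max_ig_ih_i]\le Dp\,(1+6\ell+6\ell)$. Let the finite set $\{E_i\}$ increase to a dense subset of $I$. By monotone convergence,
\[
\E[R_{\ell,n}]\le D(1+12\ell)\,p+2e^{-\ell}\le Ce^{-c\ell}.\qedhere
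\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(a)}

Let $n>2K$ and $\ell=\lfloor(n-1)/(2K)\rfloor$. For a real solution with $E\in\overline I$, Lemma~\ref{l:three} at the sites $0$ and $n$ gives
\[
|u(0)u(n)|\le\sqrt{w(0)w(n)}\le\tfrac12\sqrt{R_{\ell,n}(\omega)}\sum_{j=-1}^{1}\big(w(j\ell)+w(n+j\ell)\big).
\]
Hence $Q_\omega(0,n)\le6\sqrt{R_{\ell,n}(\omega)}$ by Lemma~\ref{l:sum}. By Proposition~\ref{p:double} and the Cauchy--Schwarz inequality, $\E[Q_\omega(0,n)]\le Ce^{-cn}$. This proves the bound in expectation.

Spectral localization follows in the usual way. For almost every $\omega$, the sum $\sum_ne^{c|n|/2}Q_\omega(m,n)$ is finite for every $m$, since its mean is finite. Fix such an $\omega$. Let $\psi$ be the projection of $\chi_{\overline I}(H_\omega)\delta_m$ to the continuous subspace. Then
\[
\|\psi\|^2=\sum_n|\langle\delta_n,e^{-itH_\omega}\psi\rangle|^2\quad\text{for all }t .
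\]
The $n$th term is at most $Q_\omega(m,n)^2$, and its average over $t\in[0,t_0]$ tends to $0$ as $t_0\to\infty$ by Wiener's theorem. So $\psi=0$ for every $m$, and there is no continuous spectral measure on $\overline I$.

Finally, eigenvalues are simple, by constancy of the Wronskian. So a normalized eigenfunction $u$ with eigenvalue $E\in\overline I$ satisfies
\[
|u(m)u(n)|=|\langle\delta_m,\chi_{\{E\}}(H_\omega)\delta_n\rangle|\le Q_\omega(m,n).
\]
Choosing $m$ with $u(m)\ne0$, we see that $u$ decays exponentially. \qed

\subsection{Proof of Theorem~\ref{t:main}(b)}

To reach every rate below $\gamma$, we iterate Lemma~\ref{l:three}. Let $0<\beta'<\beta<\gamma$. Choose $\delta>0$ with $\beta(1-(2K+2)\delta)>\beta'$, and put $\ell=\lceil\delta n\rceil$.

Call $x\in[-n,2n]$ \emph{singular} for $E$ if $r_\ell(T^x\omega,E)>1/3$. At any other site of this interval, Lemma~\ref{l:three} gives
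\begin{equation}\label{e:step}
w(x)\le e^{-2\beta\ell}\max\{w(x-\ell),w(x+\ell)\}.
\end{equation}
Apply Proposition~\ref{p:double} and Markov's inequality to each pair of sites. Outside a set of measure at most $C(3n+1)^2e^{-c\ell}$, no $E\in\overline I$ has two singular sites more than $2K\ell$ apart.

Fix $\omega$ outside this set and a real solution with $E\in\overline I$. For $x\in\{0,n\}$, let $d_x$ be the smaller of $n$ and the distance from $x$ to the singular sites. Then $d_0+d_n\ge n-2K\ell$. Starting at $x$, we can apply \eqref{e:step} $\lfloor d_x/\ell\rfloor$ times, which gives $w(x)\le e^{-2\beta(d_x-\ell)}\max_{[-n,2n]}w$. Therefore
\[
|u(0)u(n)|\le e^{-\beta(n-(2K+2)\ell)}\sum_{x=-n}^{2n}w(x).
\]
By Lemma~\ref{l:sum} and the choice of $\delta$, we get $Q_\omega(0,n)\le e^{-\beta'n}$ if $n$ is large. Thus, for all $m,n\in\Z$,
\[
\mu\big\{\omega:Q_\omega(m,n)>e^{-\beta'|n-m|}\big\}\le Ce^{-c|n-m|}.
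\]
The right side is summable over the pairs with $|n-m|\ge\frac2c\log(1+|m|)$. By the Borel--Cantelli lemma, almost surely $Q_\omega(m,n)\le e^{-\beta'|n-m|}$ for all but finitely many of them. For the other pairs, $Q_\omega(m,n)\le1\le(1+|m|)^{2\beta'/c}e^{-\beta'|n-m|}$. Since $\beta'<\gamma$ was arbitrary, this proves (b). \qed

\section{Localization on the Whole Spectrum -- Proof of Corollary~\ref{c:full}}\label{sec:app}

Step (i) is the following result \cite[Proposition~5.9 and Lemma~5.11]{ADZ1}, in the form recorded in \cite[Section~2.4]{ADZ2}: if $\mu$ has bounded distortion, $T$ has a fixed point, and $f\in\LC\cup\SH$ is nonconstant, then $\CF_f$ is finite and $L(E)>0$ for every $E\in J\setminus\CF_f$.

In particular, $J\setminus\CF_f$ is a countable union of compact sets. On each of them, Theorem~\ref{t:uld} gives ULD and the continuity of $L$, and hence also PLE. By Theorem~\ref{t:main}, $H_\omega$ has spectral localization on $J\setminus\CF_f$ for almost every $\omega$.

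It remains to recall that a fixed $E$ is almost surely not an eigenvalue \cite{P}. The projection $\chi_{\{E\}}(H_\omega)$ has rank at most one, so the numbers $\E[\langle\delta_n,\chi_{\{E\}}(H_\omega)\delta_n\rangle]$, $n\in\Z$, have sum at most $1$. They are all equal, and so they vanish. Thus the finite set $\CF_f$ almost surely carries no spectral measure, and the corollary follows. \qed

\end{document}
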